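\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbL}{\mathbb L}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\g}{\mathfrak g}
\newcommand{\EVA}{\mathcal{EVA}}
\newcommand{\ECA}{\mathcal{ECA}}
\newcommand{\Triv}{\operatorname{Triv}}
\newcommand{\str}{\operatorname{str}}
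\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\at}{\operatorname{at}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\hL}{\widehat L}

\begin{document}

\title{Vertex algebroids over differential graded manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
In this note we classify exact vertex algebroids over an arbitrary differential
graded (DG) manifold, and we determine how far the existence and uniqueness of
the chiral de Rham complex extend.

Bressler \cite{B1} proved that the stack $\EVA_X$ of exact vertex algebroids on a
manifold $X$ is a torsor under the stack $\ECA_X$ of exact Courant algebroids. For
the DG manifold $X^\sharp$, whose functions are the differential forms on $X$, he
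proved that $\EVA_{X^\sharp}$ is the \emph{final} stack: over every open set there
is an object, unique up to a unique isomorphism. This object generates the chiral
de Rham complex of \cite{MSV}. For a general DG manifold $M$ the stack $\EVA_M$ may
be empty even locally.

Our first result (Theorem \ref{thm:class}) identifies $\EVA_M$ with the stack of
trivializations of the second Chern character of the DG module $\cT_M$. It holds
for every DG manifold in the $C^\infty$, holomorphic and algebraic settings.

Our second result (Theorem \ref{thm:final}) finds all non-negatively graded
holomorphic DG manifolds for which the conclusion of Bressler's theorem holds.
For ordinary Lie algebroids the answer is as follows (Corollary \ref{cor:Lie}).
\begin{quote}\em
Let $A$ be a holomorphic Lie algebroid with anchor $\rho$ on a connected
manifold, and let $A[1]$ be the DG manifold whose functions are the
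Chevalley--Eilenberg complex of $A$. Then $\EVA_{A[1]}$ is final if and only if
\begin{enumerate}
\item the locus where $\dim\coker\rho\geq2$ has codimension at least two,
\item $\rho$ is generically injective or generically surjective, and
\item the Killing class $\kappa\in\Gamma(S^2\coker\rho^\vee)$ is zero.
\end{enumerate}
\end{quote}
The class $\kappa$ is given by the explicit formula \eqref{kappa}. For transitive
$A$ it is minus the Killing form of the isotropy algebras, and $A=\cT_X$ is the
case of \cite{B1}. Sufficient conditions of the same kind hold in the $C^\infty$
and algebraic settings (Theorem \ref{thm:Killing}); we do not prove a converse
there. All morphisms are strict, that is, quasi-isomorphisms are not inverted.

In the absence of a differential, the obstruction $\ch_2$ is known for manifolds
\cite{GMS2,BD,B2}, for split supermanifolds \cite{GMS3} and for smooth
supermanifolds \cite{C}. The closest earlier work is that of Cheung \cite{C}, who
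also determined when the Dolbeault differential lifts to chiral differential
operators. The local model in Section \ref{sec:VA} and the formula for a change of
connection are those of \cite{GMS2,C}; we verify them in the form we need.
Malikov and Schechtman \cite{MS} lifted the differential of a non-positively
graded polynomial algebra. Okumura \cite{O} attached to any Lie algebroid a
commutative vertex algebra, which does not contain the vector fields. The class
$\str\At^2$ used below appears in \cite{LMS,MSX}. For a Lie algebra it is, up to
sign, the Killing form, the familiar anomaly of semi-infinite cohomology
\cite{FGZ}.

\section{Differential graded manifolds}

\subsection{Conventions}
Let $X$ be a $C^\infty$ manifold (with complex valued functions), a complex
manifold, or a smooth variety over $\bbC$ with the Zariski topology. A \emph{DG
manifold} $M$ over $X$ consists of a sheaf $\cO_M$ of $\bbZ$-graded commutative
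$\cO_X$-algebras and a vector field $Q$ of degree one with $Q^2=0$. We require
that locally $\cO_M\cong\cO_X\otimes S(V)$, with $V$ a finite dimensional graded
vector space and $V^0=0$. Coordinates on $M$ consist of (\'etale) coordinates on
$X$ and a basis of $V$. Their differentials form a basis of $\Omega^1_M$, and
$\cT_M$ is the dual module.

Let $\Omega^{p,j}$ be the sheaf of $p$-forms of internal degree $j$. Signs in the
de Rham algebra are governed by $p+j$. Thus $d$ anticommutes with the Lie
derivative $L_Q$, and $\delta=d+L_Q$ is a differential. We will use the subcomplex
\[
\cK=\cK_M=\bigoplus_{p\geq2,\ j\geq0}\Omega^{p,j},\qquad
\cK^2=\Omega^{2,0},\quad \cK^3=\Omega^{3,0}\oplus\Omega^{2,1},\quad\dots
\]

\subsection{Signs}\label{signs}
We use the ``even rules'' principle \cite[\S1.7]{DM}. Extend scalars to a free
graded commutative algebra $\Lambda$ with infinitely many generators in each
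non-zero degree. A multilinear identity holds with Koszul signs if and only if it
holds for the sections of internal degree zero of the extension. In Section
\ref{sec:VA} all functions, vector fields and forms are such sections. They obey
the ordinary Cartan calculus, and the supertrace behaves as a trace: it is cyclic,
and $\str(\xi\otimes\alpha)=\iota_\xi\alpha$.

\subsection{The second Chern character}
Let $\nabla$ be a locally defined connection of degree zero on $\cT_M$, with
curvature $R$. On $\cT_M$-valued forms we have
\[
F:=(\nabla+L_Q)^2=R+\At,\qquad \At:=[L_Q,\nabla].
\]
Here $\At$ is an endomorphism valued $1$-form of internal degree one. For another
connection $\nabla'=\nabla+a$ put
\[
\ch(\nabla)=\tfrac12\str F^2\in\cK^4,\qquad
\cs(\nabla,\nabla')=\str\bigl(aF+\tfrac12a[\nabla+L_Q,a]+\tfrac13a^3\bigr)\in\cK^3.
\]
If $\nabla''=\nabla'+a'$, then
\begin{equation}\label{CW}
\begin{gathered}
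\delta\ch(\nabla)=0,\qquad \delta\cs(\nabla,\nabla')=\ch(\nabla')-\ch(\nabla),\\
\cs(\nabla,\nabla')+\cs(\nabla',\nabla'')-\cs(\nabla,\nabla'')=\tfrac12\delta\str(aa').
\end{gathered}
\end{equation}
The first two are the Chern--Weil identities for the operator $\nabla+L_Q$. The
third follows by expanding, using $F'=F+[\nabla+L_Q,a]+a^2$. If $\nabla$ and
$\nabla'$ are flat, then $\nabla a=-a^2$ and
\begin{equation}\label{flatcs}
\ch(\nabla)=\tfrac12\str\At^2,\qquad
\cs(\nabla,\nabla')=-\tfrac16\str a^3+\str\bigl(a(\At+\tfrac12L_Qa)\bigr).
\end{equation}

Choose connections $\nabla_i$ on the members of an open cover and put
$a_{ij}=\nabla_j-\nabla_i$. By \eqref{CW},
\begin{equation}\label{cocycle}
\bigl(\ch(\nabla_i),\ \cs(\nabla_i,\nabla_j),\ -\tfrac12\str(a_{ij}a_{jk})\bigr)
\end{equation}
is a cocycle for the differential $\check d+(-1)^q\delta$, where $q$ is the
\v Cech degree. Its class $\ch_2(M)\in\bbH^4(X;\cK)$ does not depend on the
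choices, as one sees by taking the union of two covers. \v Cech cochains compute
$\bbH^\bullet(X;\cK)$, by paracompactness or, in the algebraic setting, because the
terms of $\cK$ are quasi-coherent.

\subsection{Trivializations}\label{triv}
Consider the following prestack on $X$. An object is a pair $(\nabla,\Theta)$ with
$\Theta\in\cK^3$ and $\delta\Theta=-\ch(\nabla)$. A morphism
$(\nabla',\Theta')\to(\nabla,\Theta)$ is a form $b\in\cK^2$ such that
\begin{equation}\label{mor}
\Theta'-\Theta=\delta b-\cs(\nabla,\nabla').
\end{equation}
Its composition with $b':(\nabla'',\Theta'')\to(\nabla',\Theta')$ is
$b+b'-\frac12\str(aa')$. We denote the associated stack by $\Triv_M$.

The morphism $b=0$ allows one to replace the connection of an object by any other.
A descent datum $(\Theta_i,b_{ij})$ with connections $\nabla_i$ is the same thing
as a \v Cech cochain whose differential is minus \eqref{cocycle}. Hence $\Triv_M$
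has a global object if and only if $\ch_2(M)=0$.

\section{Vertex algebroids}\label{sec:VA}

\subsection{Definitions}
We first disregard $Q$. A \emph{graded exact vertex algebroid} is an extension of
sheaves of graded vector spaces
\[
0\to\Omega^1_M\to\cV\xrightarrow{\ \pi\ }\cT_M\to0,
\]
where $\Omega^1_M$ is graded so that $d:\cO_M\to\cV$ has degree zero, with three
operations of degree zero. These are a unital product $*:\cO_M\otimes\cV\to\cV$
inducing the module structures of $\Omega^1_M$ and $\cT_M$, a Leibniz bracket
preserved by $\pi$, and a symmetric $\cO_M$-valued pairing. For $u,v,w\in\cV$ with
$\pi u=\xi$, $\pi v=\eta$, and for $\alpha\in\Omega^1_M$, one requires
\begin{align}
f*(g*u)-(fg)*u&=\xi(f)dg+\xi(g)df,\tag{V1}\\
[u,f*v]&=\xi(f)*v+f*[u,v],\tag{V2}\\
[u,v]+[v,u]&=d\langle u,v\rangle,\tag{V3}\\
\langle f*u,v\rangle&=f\langle u,v\rangle-\xi(\eta(f)),\tag{V4}\\
\xi\langle v,w\rangle&=\langle[u,v],w\rangle+\langle v,[u,w]\rangle,\tag{V5}\\
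[u,\alpha]=L_\xi\alpha,\qquad&\langle u,\alpha\rangle=\iota_\xi\alpha.\tag{V6}
\end{align}
(The sign in (V1) is forced by (V4); it is opposite to the one printed in
\cite[3.2]{B1}.) Omitting the right hand side of (V1) and the last term of (V4)
gives the definition of a graded exact Courant algebroid. Morphisms preserve the
operations and induce the identity on $\Omega^1_M$ and on $\cT_M$.

A \emph{derivation over} $\xi\in\cT_M$ is an endomorphism of $\cV$ which induces
$L_\xi$ on $\Omega^1_M$ and $\cT_M$ and, together with the action of $\xi$ on
$\cO_M$, is a derivation of the three operations. A \emph{differential} is an
endomorphism $D$ of degree one such that $D^2=0$ and $\epsilon D$ is a derivation
over $\epsilon Q$ for $\epsilon\in\Lambda^{-1}$. We write $\EVA_M$ and $\ECA_M$ for
the stacks on $X$ of graded exact vertex and Courant algebroids with a
differential. Their morphisms commute with the differentials.

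\subsection{The local model}
Call a connection \emph{affine} if it is flat and torsion free. Every coordinate
system defines one. For an affine $\nabla$ let $J_\xi$ be the endomorphism
$\eta\mapsto\nabla_\eta\xi$, and let $C_\xi=\nabla J_\xi$. Since
$L_\xi=\nabla_\xi-J_\xi$ on $\cT_M$, we have $C_\xi=[L_\xi,\nabla]$ and
\begin{equation}\label{JC}
\begin{gathered}
J_{f\xi}=fJ_\xi+\xi\otimes df,\qquad (\iota_\zeta C_\xi)\eta=(\iota_\eta C_\xi)\zeta,\\
L_\xi J_\eta=J_{[\xi,\eta]}+\iota_\eta C_\xi,\qquad
L_\xi C_\eta-L_\eta C_\xi=C_{[\xi,\eta]}.
\end{gathered}
\end{equation}
Let $\cV_\nabla=\Omega^1_M\oplus\cT_M$ with the operations
\begin{align*}
f*(\alpha,\xi)&=(f\alpha-\nabla_\xi df,\ f\xi),\\
\langle(\alpha,\xi),(\beta,\eta)\rangle&=\iota_\xi\beta+\iota_\eta\alpha-\str(J_\xi J_\eta),\\
[(\alpha,\xi),(\beta,\eta)]&=(L_\xi\beta-\iota_\eta d\alpha-\str(C_\xi J_\eta),\ [\xi,\eta]).
\end{align*}
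Put $\hL_\xi=[(0,\xi),\ \cdot\ ]$. For a $2$-form $b$ put
$b^\flat(\beta,\eta)=(\iota_\eta b,0)$ and $e^b=1+b^\flat$.

\begin{lemma}\label{lem:model}
$\cV_\nabla$ is a graded exact vertex algebroid, $\hL_\xi$ is a derivation over
$\xi$, and
\begin{equation}\label{comm}
[\hL_\xi,\hL_\eta]=\hL_{[\xi,\eta]}-\bigl(\str(C_\xi C_\eta)\bigr)^\flat,\qquad
[\hL_\xi,b^\flat]=(L_\xi b)^\flat.
\end{equation}
\end{lemma}
\begin{proof}
Axiom (V6), and the cases of (V1)--(V5) in which one of $u,v,w$ is a $1$-form,
follow from the Cartan calculus. Let the arguments be vector fields. Then (V1) is
the Leibniz rule for $\nabla_\xi d(fg)$, and (V3) is cyclicity of $\str$. The
difference of the two sides of (V2) is
\[
-\bigl([L_\xi,\nabla_\eta]-\nabla_{[\xi,\eta]}\bigr)df-\str\bigl(C_\xi(\eta\otimes df)\bigr)
=df\circ\iota_\eta C_\xi-df(C_\xi\eta),
\]
which vanishes by the second identity in \eqref{JC}. The first identity gives
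\[
\langle f*\xi,\eta\rangle-f\langle\xi,\eta\rangle
=-\iota_\eta\nabla_\xi df-df(\nabla_\xi\eta)=-\xi(\eta(f)),
\]
which is (V4). The third identity gives (V5).

Write $\hL_\xi=L_\xi-S_\xi$, where $S_\xi(\beta,\zeta)=(\str(C_\xi J_\zeta),0)$. Then
$S_\xi S_\eta=0$ and
\[
[L_\xi,S_\eta]\zeta=\str\bigl((L_\xi C_\eta)J_\zeta+C_\eta\,\iota_\zeta C_\xi\bigr).
\]
Antisymmetrizing in $\xi,\eta$ and using the last identity in \eqref{JC} gives the
first formula in \eqref{comm}. The second formula is clear.

The left bracket with $u=(\alpha,\xi)$ is $\hL_\xi-(d\alpha)^\flat$. For
$v=(\beta,\eta)$, the differential of the $1$-form component of $[u,v]$ is
$L_\xi d\beta-L_\eta d\alpha+\str(C_\xi C_\eta)$. So \eqref{comm} gives the Leibniz
identity. Together with (V2) and (V5), it says that $\hL_\xi$ is a derivation.
\end{proof}

For a closed form $H\in\Omega^{3,0}$ let $\cQ_H$ be the standard Courant algebroid
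$\Omega^1_M\oplus\cT_M$ with $\iota_\eta\iota_\xi H$ added to the bracket \cite{S}.
Let $\cV_{\nabla,H}$ be the Baer sum $\cV_\nabla+\cQ_H$, that is, $\cV_\nabla$ with
the same term added to its bracket. In all these algebroids Cartan's formula gives
\begin{equation}\label{Bfield}
[e^bu,e^bv]-e^b[u,v]=[b^\flat u,v]+[u,b^\flat v]-b^\flat[u,v]=\iota_\eta\iota_\xi db,
\end{equation}
where $\xi=\pi u$ and $\eta=\pi v$.

\begin{lemma}\label{lem:local}
Every graded exact vertex algebroid $\cV$ is locally isomorphic to some
$\cV_{\nabla,H}$.
\end{lemma}
\begin{proof}
We follow \cite[4.7, 4.8]{B1}. Choose an affine $\nabla$ locally. Let $\cQ$ be the
quotient of $\cV\times_{\cT_M}\cV_\nabla$ by the diagonal copy of $\Omega^1_M$, with
componentwise product and bracket and with the difference of the pairings. The
extra terms in (V1) and (V4) depend only on the anchors, so they cancel and $\cQ$
is a graded exact Courant algebroid. Locally $\cQ$ has an $\cO_M$-linear splitting
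of degree zero, which is made isotropic by subtracting half of the induced pairing.
The curvature of this splitting is a closed form $H\in\Omega^{3,0}$, and
$\cQ\cong\cQ_H$. Hence $\cV\cong\cV_\nabla+\cQ\cong\cV_{\nabla,H}$.
\end{proof}

\subsection{Change of connection}
Let $\nabla$ and $\nabla'=\nabla+a$ be affine, and write $a_\xi=\iota_\xi a$. Then
\[
a_\xi\eta=a_\eta\xi,\qquad \nabla a=-a^2,\qquad J'_\xi=J_\xi+a_\xi,\qquad
C'_\xi=C_\xi+L_\xi a.
\]
Define $\Phi_a:\cV_{\nabla'}\to\cV_\nabla$ by
\[
\Phi_a(\alpha,\xi)=(\alpha+\Delta\xi,\ \xi),\qquad
\Delta\xi=-\str\bigl(a(J_\xi+\tfrac12a_\xi)\bigr).
\]

\begin{lemma}\label{lem:change}
The map $\Phi_a$ preserves $*$ and the pairing, and
\begin{align}
\hL_\xi\Phi_a-\Phi_a\hL'_\xi&=\Bigl(\str\bigl(a(C_\xi+\tfrac12L_\xi a)\bigr)\Bigr)^\flat,\label{ch1}\\
[\Phi_au,\Phi_av]-\Phi_a[u,v]'&=\tfrac16\iota_{\pi v}\iota_{\pi u}\str a^3.\label{ch2}
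\end{align}
If $\nabla''=\nabla'+a'$ is affine too, then
$\Phi_a\Phi_{a'}=e^{-\frac12\str(aa')}\Phi_{a+a'}$.
\end{lemma}
\begin{proof}
The first claim follows from
\begin{gather*}
\Delta(f\xi)-f\Delta\xi=-df\circ a_\xi=\nabla'_\xi df-\nabla_\xi df,\\
\iota_\eta\Delta\xi+\iota_\xi\Delta\eta=\str(J_\xi J_\eta-J'_\xi J'_\eta).
\end{gather*}
The left hand side of \eqref{ch1} kills $1$-forms. Its value on $\eta$ is the sum of
\begin{align*}
L_\xi\Delta\eta-\Delta[\xi,\eta]
&=-\str\bigl((L_\xi a)(J_\eta+\tfrac12a_\eta)+a\,\iota_\eta(C_\xi+\tfrac12L_\xi a)\bigr),\\
\str(C'_\xi J'_\eta-C_\xi J_\eta)&=\str\bigl(C_\xi a_\eta+(L_\xi a)(J_\eta+a_\eta)\bigr).
\end{align*}
This sum is $\iota_\eta\str(a(C_\xi+\frac12L_\xi a))$, as claimed.

Both sides of \eqref{ch2} vanish if $u$ is a $1$-form. For $u=\xi$, by \eqref{ch1},
the left hand side is the contraction with $\pi v$ of
\[
\str\bigl(a(C_\xi+\tfrac12L_\xi a)\bigr)-d\Delta\xi
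=\str\bigl((\nabla a)(J_\xi+\tfrac12a_\xi)+\tfrac12a(L_\xi a-\nabla a_\xi)\bigr).
\]
Substitute $L_\xi a-\nabla a_\xi=\iota_\xi\nabla a-[J_\xi,a]$ and $\nabla a=-a^2$.
The terms with $J_\xi$ cancel, since $\str(a[J_\xi,a])=-2\str(a^2J_\xi)$. Since
$\str(a\,\iota_\xi(a^2))=-2\str(a^2a_\xi)$, what remains is
$\frac12\str(a^2a_\xi)=\frac16\iota_\xi\str a^3$.

Finally, $\Phi_a\Phi_{a'}-\Phi_{a+a'}$ sends $\xi$ to
$\frac12\str(aa'_\xi-a'a_\xi)=-\frac12\iota_\xi\str(aa')$.
\end{proof}

\section{Classification of exact vertex algebroids}

\subsection{Differentials}
In this subsection $\epsilon,\epsilon'$ are distinct generators of $\Lambda$ of
degree $-1$. They anticommute with $d$, $L_Q$ and $a$. We have
$L_{\epsilon Q}=\epsilon L_Q$ and $C_{\epsilon Q}=\epsilon\At$.

\begin{lemma}\label{lem:diff}
The differentials on $\cV_{\nabla,H}$ are the operators $D$ given by
\[
\epsilon D=\hL_{\epsilon Q}+(\epsilon B)^\flat,
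\]
where $B\in\Omega^{2,1}$ satisfies $\delta(H+B)=-\ch(\nabla)$.
\end{lemma}
\begin{proof}
If $D$ is a differential, then both $\epsilon D$ and $\hL_{\epsilon Q}$ are
derivations of $*$ and of the pairing. Their difference is therefore induced by a
skew $\cO_M$-linear map $\cT_M\to\Omega^1_M$, so it equals $(\epsilon B)^\flat$ for
a unique $B\in\Omega^{2,1}$.

Conversely, any $B$ gives a derivation of $*$ and of the pairing. By Lemma
\ref{lem:model} and \eqref{Bfield}, it gives a derivation of the bracket if and
only if
\[
0=L_{\epsilon Q}H-d(\epsilon B)=\epsilon(L_QH+dB).
\]
Since $[\epsilon Q,\epsilon'Q]=0$, formula \eqref{comm} gives
\[
[\epsilon D,\epsilon'D]
=\bigl(-\epsilon\epsilon'\str\At^2+\epsilon L_Q(\epsilon'B)-\epsilon'L_Q(\epsilon B)\bigr)^\flat
=-\bigl(\epsilon\epsilon'(\str\At^2+2L_QB)\bigr)^\flat.
\]
So $D^2=0$ if and only if $L_QB=-\frac12\str\At^2$. These two equations and $dH=0$
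are the components of $\delta(H+B)=-\ch(\nabla)$.
\end{proof}

We denote the resulting object of $\EVA_M$ by $\cV_{\nabla,\Theta}$, where
$\Theta=H+B$.

\begin{lemma}\label{lem:mor}
The morphisms $\cV_{\nabla',\Theta'}\to\cV_{\nabla,\Theta}$ are the maps $e^b\Phi_a$
with $b\in\cK^2$ satisfying \eqref{mor}.
\end{lemma}
\begin{proof}
A map of extensions preserves $*$ and the pairing if and only if it differs from
$\Phi_a$ by a skew $\cO_M$-linear map $\cT_M\to\Omega^1_M$, that is, if and only if
it has the form $\Psi=e^b\Phi_a$. By \eqref{Bfield} and \eqref{ch2}, $\Psi$
preserves brackets if and only if $H'-H=db+\frac16\str a^3$. By \eqref{comm} and
\eqref{ch1},
\[
\epsilon(D\Psi-\Psi D')
=\Bigl(\epsilon\bigl(L_Qb-\str(a(\At+\tfrac12L_Qa))+B-B'\bigr)\Bigr)^\flat.
\]
By \eqref{flatcs}, the two conditions obtained are the components of \eqref{mor}.
\end{proof}

\subsection{The stacks $\ECA_M$ and $\EVA_M$}

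\begin{theorem}\label{thm:class}
Let $M$ be any DG manifold.
\begin{enumerate}
\item $\ECA_M$ is equivalent to the Picard stack of the complex
$\cK^2\to\ker(\delta:\cK^3\to\cK^4)$.
\item There is a canonical equivalence $\EVA_M\simeq\Triv_M$. The action of
$\ECA_M$ by Baer sum corresponds to adding cocycles to $\Theta$.
\item $\EVA_M(X)$ is non-empty if and only if $\ch_2(M)=0$ in $\bbH^4(X;\cK)$. In
that case its isomorphism classes form a torsor under $\bbH^3(X;\cK)$, and every
object has automorphism group $\bbH^2(X;\cK)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Every object of the prestack of \ref{triv} is locally isomorphic to one with an
affine connection. So the objects with affine connection form a full subprestack
with the same associated stack. On this subprestack put
\[
(\nabla,\Theta)\mapsto\cV_{\nabla,\Theta},\qquad b\mapsto e^b\Phi_a.
\]
This respects composition by Lemma \ref{lem:change}. It is fully faithful by Lemma
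\ref{lem:mor}, and locally essentially surjective by Lemmas \ref{lem:local} and
\ref{lem:diff}. It therefore induces an equivalence $\Triv_M\to\EVA_M$.

For Courant algebroids, replace $\cV_{\nabla,H}$ by $\cQ_H$, $\hL_\xi$ by $L_\xi$ and
$\Phi_a$ by the identity in the proofs of Lemmas \ref{lem:diff} and \ref{lem:mor}.
All supertraces disappear. One finds that the objects of $\ECA_M$ are locally of
the form $\cQ_\Theta$ with $\delta\Theta=0$, and that the morphisms
$\cQ_{\Theta'}\to\cQ_\Theta$ are the $e^b$ with $\Theta'-\Theta=\delta b$. Baer sum
adds the forms $\Theta$ and the forms $b$. This proves (1) and (2). Part (3) follows
from them and \ref{triv}.
\end{proof}

\begin{corollary}\label{cor:final}
$\ECA_M$ is final if and only if the cohomology sheaves $\cH^2(\cK)$ and
$\cH^3(\cK)$ vanish. $\EVA_M$ is final if and only if it is locally non-empty and
$\ECA_M$ is final.\qed
\end{corollary}

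\begin{remark}
If $\cO_M$ lies in non-positive degrees, then $\cK=\Omega^{\geq2}_X$, so $\EVA_M$ is
locally non-empty and does not depend on $Q$. It is final if and only if
$\dim X\leq1$.
\end{remark}

\section{Algebroids over non-negatively graded manifolds}
From now on $\cO_M$ lies in non-negative degrees. We regard $\Omega^p_M$ as a
complex with the differential $L_Q$, graded by internal degree.

\subsection{Invariants of the anchor}
The quotient $\bbL=\Omega^1_M/\cO_M^{>0}\Omega^1_M$ is a complex of vector bundles on
$X$,
\[
\Omega^1_X\xrightarrow{\ \rho^\vee\ }A^\vee\xrightarrow{\ t^\vee\ }A_2^\vee\to\cdots,
\]
and $\Omega^p_M/\cO_M^{>0}\Omega^p_M$ is its graded exterior power $\wedge^p\bbL$. The
map $\rho:A\to\cT_X$ is the \emph{anchor}. In coordinates $x^i,\theta^k,u^\mu$ of
degrees $0,1,2$ we have, up to sign conventions for $\rho$ and $t$,
\[
Qx^i=\rho^i_k\theta^k,\qquad Q\theta^m=t^m_\mu u^\mu-\tfrac12c^m_{kl}\theta^k\theta^l.
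\]
For $x\in X$ put $N_x=\coker\rho_x$ and $\g_x=\ker\rho_x/\im t_x$. We call $\dim N_x$
the \emph{corank}. The $c^m_{kl}(x)$ define a Lie bracket on $\g_x$, independent of
the coordinates; this is the \emph{isotropy algebra} (cf.\ \cite{LLS}). Let
$Z\subset X$ be the closed set where the corank is at least two. Consider the
following conditions.
\begin{itemize}
\item[(a)] $Z$ has codimension at least two. In the $C^\infty$ setting we take this
to mean $Z=\emptyset$.
\item[(b)] The points at which $N_x=0$ or $\g_x=[\g_x,\g_x]$ are dense.
\item[(b$_0$)] The points at which $N_x=0$ or $\g_x=0$ are dense.
\end{itemize}

By \eqref{CW}, the form $\str\At^2$ is $L_Q$-closed and its class does not depend on
the connection. It defines the \emph{Atiyah class} and, by reduction modulo
$\cO_M^{>0}$, the \emph{Killing class}:
\[
\at(M)\in\Gamma(X;\cH^2(\Omega^2_M)),\qquad
\kappa(M)\in\Gamma(X;\cH^2(\wedge^2\bbL)).
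\]
The vanishing of either class is a local condition. The vanishing of $\kappa(M)$ is
a question of linear algebra over $\cO_X$.

\subsection{Vanishing of cohomology}

\begin{lemma}\label{lem:filt}
Suppose that $\cH^j(\wedge^p\bbL)=0$ for $j<m$. Then $\cH^j(\Omega^p_M)=0$ for $j<m$,
and $\cH^m(\Omega^p_M)\to\cH^m(\wedge^p\bbL)$ is injective.
\end{lemma}
\begin{proof}
The subcomplexes $\cO_M^{\geq k}\Omega^p_M$ form a filtration which is finite in each
degree. Since $Q$ raises the degree of a coefficient, the $k$-th quotient is
$\cO_M^k\otimes_{\cO_X}\wedge^p\bbL$ with the differential of the second factor. Here
$\cO^k_M$ is a vector bundle placed in degree $k$. So for $k\geq1$ the quotient has no
cohomology in degrees $\leq m$. The same then holds for $\cO_M^{>0}\Omega^p_M$, and the
long exact sequence gives the claim.
\end{proof}

\begin{lemma}\label{lem:Hartogs}
Assume \textup{(a)}.
\begin{enumerate}
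\item $\cH^0(\wedge^p\bbL)=0$ for $p\geq2$, and $\cH^1(\wedge^p\bbL)=0$ for $p\geq3$.
\item A section of $\cH^1(\wedge^2\bbL)$ which vanishes on a dense open subset of its
domain is zero.
\item If \textup{(b$_0$)} holds, then $\cH^1(\wedge^2\bbL)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Near a point outside $Z$, an invertible minor of $\rho$ splits $\bbL$ into a
contractible complex and a complex $\bbL'$ whose term of degree zero has rank at most
one. Then $\wedge^p\bbL$ is homotopy equivalent to $\wedge^p\bbL'$, which vanishes in
degrees $<p-1$. This proves (1) outside $Z$. It also shows that
$\cH^1(\wedge^2\bbL)$ is locally a subsheaf of a vector bundle there, which proves (2)
outside $Z$.

Let $p\geq2$. A cocycle of degree zero in $\wedge^p\bbL$ vanishes outside $Z$, hence
everywhere. Suppose that a cocycle of degree one is locally a coboundary outside $Z$.
Its local primitives are unique, so they glue to a section of $\Omega^p_X$ outside
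$Z$. This section extends across $Z$ by Hartogs' theorem or, in the algebraic setting,
by normality. This proves (1) and (2).

On the dense open set where $\rho$ and $t$ have locally constant rank,
$\cH^1(\wedge^2\bbL)$ is a vector bundle with fibres $N_x^\vee\otimes\g_x^\vee$. Under
(b$_0$) this bundle is zero, and (3) follows from (2).
\end{proof}

\begin{proposition}\label{prop:a}
Assume \textup{(a)}.
\begin{enumerate}
\item $\EVA_M$ is locally non-empty if and only if $\at(M)=0$.
\item If $\cH^1(\Omega^2_M)=0$, then $\ECA_M$ is final.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemmas \ref{lem:filt} and \ref{lem:Hartogs}, $L_Q$ is injective on $\Omega^{p,0}$
for $p\geq2$, and $\cH^1(\Omega^3_M)=0$.

(1) The condition is necessary by Lemmas \ref{lem:local} and \ref{lem:diff}.
Conversely, work locally with an affine $\nabla$, and choose $B$ with
$L_QB=-\frac12\str\At^2$. The right hand side is $d$-closed by \eqref{CW} and
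\eqref{flatcs}, so $L_QdB=0$. Hence locally $dB=-L_QH$ with $H\in\Omega^{3,0}$. Then
$L_QdH=0$, so $dH=0$. Thus $\delta(H+B)=-\ch(\nabla)$.

(2) We have $\cH^2(\cK)=0$ because $L_Q$ is injective on $\Omega^{2,0}$. Suppose that
$\delta(H+B)=0$. Then $L_QB=0$, so locally $B=L_Qb$. Now $L_Q(H-db)=L_QH+dB=0$, so
$H=db$. Thus $\cH^3(\cK)=0$.
\end{proof}

\begin{theorem}\label{thm:Killing}
In any of the three settings, assume \textup{(a)} and \textup{(b$_0$)}. If
$\kappa(M)=0$, then $\EVA_M$ is final. If $\kappa(M)\neq0$, then $\EVA_M(X)$ is empty.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:Hartogs}, Lemma \ref{lem:filt} applies with $p=m=2$. Hence
$\cH^1(\Omega^2_M)=0$, and $\at(M)=0$ if and only if $\kappa(M)=0$. Apply Proposition
\ref{prop:a} and Corollary \ref{cor:final}.
\end{proof}

\subsection{Transversals}
In the rest of this section $X$ is a complex manifold. The next lemma is the usual
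splitting theorem for Lie algebroids (cf.\ \cite{BLM}), in the form we need. Let
$\bbD$ denote a disc.

\begin{lemma}\label{lem:split}
If $\rho_x$ has rank $r$, then near $x=(0,x')$ we have $M\cong(\bbD^r)^\sharp\times M'$,
where $M'$ is a DG manifold over some $X'$ whose anchor vanishes at $x'$. The spaces
$N$ and $\g$ of $M$ at $(y,z)$ are those of $M'$ at $z$. The cohomology sheaves of
$\Omega^2_M$ and $\cK_M$ have the same stalks at $(0,z)$ as those of $\Omega^2_{M'}$ and
$\cK_{M'}$ at $z$.
\end{lemma}
\begin{proof}
By induction it suffices to split off one factor when $r>0$. Choose a coordinate $y$
on $X$, vanishing at $x$, such that the section $\psi=Qy$ of $A^\vee$ is non-zero at
$x$. Complete $y,\psi$ to a coordinate system $(y,\psi,w)$. Let $I=\partial/\partial\psi$
and $E=[Q,I]$. Then $E$ has degree zero, commutes with $Q$ and $I$, and satisfies
$Ey=1$ and $E\psi=0$.

On each vector bundle $\cO^k_M$ the operator $E$ is a connection along a vector field
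transverse to $\{y=0\}$. So each coordinate $w$ has a unique $E$-invariant extension
$\widetilde w$ from $\{y=0\}$. The function $I\widetilde w$ is $E$-invariant and vanishes
on $\{y=0\}$, so it is zero. In the coordinates $(y,\psi,\widetilde w)$ we therefore have
$E=\partial/\partial y$ and $I=\partial/\partial\psi$. Both of these kill $Q\widetilde w$.
Hence $Q=\psi\,\partial/\partial y+Q'$, where $Q'$ involves only the $\widetilde w$. This
gives the product decomposition and the claim about $N$ and $\g$.

Let $h=y\,\partial/\partial\psi$. Then $[Q,h]$ is the Euler field of $\bbD^\sharp$, which
generates the dilations $\phi_s$ of that factor. The operator
$\int_0^1\phi_s^*L_h\,ds/s$ preserves the form degree and anticommutes with $d$. It is
therefore a homotopy between the identity and $\phi_0^*$, both on $\Omega^2_M$ and on
$\cK_M$. The claim about stalks follows.
\end{proof}

\begin{lemma}\label{lem:curve}
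Suppose that $M$ has zero anchor and $X$ is a disc with coordinate $z$. Then both
$\cH^1(\Omega^2_M)$ and $\cH^3(\cK)$ are isomorphic to $\ker(Q:\cO^1_M\to\cO^2_M)$. This
sheaf is zero if and only if $\g_z$ is perfect for a dense set of $z$.
\end{lemma}
\begin{proof}
We have $\Omega^{2,0}=\Omega^{3,0}=0$. The map $\theta\mapsto d\theta\,dz$ identifies
$\cO^1_M$ with $\Omega^{2,1}$, and all these forms are closed. Further,
$L_Q(d\theta\,dz)=-d(Q\theta)\,dz$, and a function $\varphi$ of positive degree is
determined by $d\varphi\,dz$. This proves the first claim. As the anchor is zero,
$Q:\cO^1_M\to\cO^2_M$ is a map of vector bundles. Its kernel on the fibre at $z$ is the
dual of $\g_z/[\g_z,\g_z]$, which proves the second claim.
\end{proof}

\subsection{Existence and uniqueness}

\begin{theorem}\label{thm:final}
Let $M$ be a non-negatively graded holomorphic DG manifold.
\begin{enumerate}
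\item $\ECA_M$ is final if and only if \textup{(a)} and \textup{(b)} hold.
\item $\EVA_M$ is final if and only if \textup{(a)} and \textup{(b)} hold and
$\at(M)=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (2) follows from (1), Proposition \ref{prop:a} and Corollary \ref{cor:final}. To
prove (1), let $U$ be the dense open set where $\rho$ has locally constant rank. At a
point of $U$ the transversal $M'$ of Lemma \ref{lem:split} has zero anchor, and
$\dim X'$ is the corank.

Assume (a) and (b). At a point of $U$ we have $\dim X'\leq1$. If $\dim X'=0$, then
$\Omega^{2,1}_{M'}=0$. If $\dim X'=1$, then $\cH^1(\Omega^2_{M'})=0$ by (b) and Lemma
\ref{lem:curve}. So $\cH^1(\Omega^2_M)$ vanishes on $U$. This sheaf embeds in
$\cH^1(\wedge^2\bbL)$ by Lemmas \ref{lem:filt} and \ref{lem:Hartogs}(1). Hence it
vanishes everywhere by Lemma \ref{lem:Hartogs}(2), and $\ECA_M$ is final by Proposition
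\ref{prop:a}.

Conversely, assume that $\cH^2(\cK_M)=\cH^3(\cK_M)=0$. By Lemma \ref{lem:split} the same
holds for every transversal $M'$. Note that $Z$ is an analytic subset of $X$.

If $Z$ meets $U$, the transversal at such a point has zero anchor and $\dim X'\geq2$.
Then $dz_1dz_2$ is a non-zero section of $\cH^2(\cK_{M'})$, a contradiction. So $Z$ has
positive codimension.

Suppose that $Z$ has a component of codimension one. Choose a point of it near which
$Z$ is a smooth hypersurface and the corank is constant along $Z$. For the transversal
at this point, $\dim X'\geq2$ and $Z=\bbD^r\times Z'$, where $Z'=\{z_1=0\}$ in suitable
coordinates. The anchor of $M'$ vanishes along $Z'$, so $Qz_i=z_1\theta_i$ with
$\theta_i\in\cO^1_{M'}$. The meromorphic form $b=dz_1dz_2/z_1$ is closed, and
\[
\delta b=L_Qb=dz_1d\theta_2-d\theta_1dz_2
\]
is holomorphic. Since $\cH^3(\cK_{M'})=0$, we have $\delta b=\delta b'$ for a holomorphic
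$2$-form $b'$ near $x'$. Outside $Z'$ the corank is at most one, so $L_Q$ is injective on
$\Omega^{2,0}$ there. Hence $b=b'$ outside $Z'$, which is impossible because $b$ has a
pole. This proves (a).

If (b) fails, there is a non-empty open subset of $U$ on which the corank is one and no
$\g_x$ is perfect. For a transversal there, $\cH^3(\cK_{M'})\neq0$ by Lemma
\ref{lem:curve}, again a contradiction.
\end{proof}

In Theorem \ref{thm:final} the class $\at(M)$ cannot in general be replaced by
$\kappa(M)$.

\begin{example}
Let $X=\bbC$, and let $\mathfrak G\subset\mathfrak{sl}_2\otimes\cO_X$ be the bundle of Lie
algebras with frame $h,e,zf$. It acts on $P_0=\cO_X\oplus\cO_X$ and on
$P_1=\cO_X\oplus z\cO_X$. Let $\cO_M$ be the Chevalley--Eilenberg algebra, over $\cO_X$, of
\[
\mathfrak G\ltimes\bigl((\mathfrak G\oplus P_0)[1]\oplus P_1[2]\bigr).
\]
Conditions (a) and (b) hold, since $\g_z=\mathfrak{sl}_2$ for $z\neq0$.

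For a coordinate connection the entries of $\At$ are, up to sign, the differentials of
the entries of the Jacobian matrix of $Q$. Here that matrix is block triangular, and the
two copies of $\mathfrak G$ cancel in the supertrace. With $\theta^h,\theta^e,\theta^f$
dual to the frame, $P_0$ and $P_1$ contribute the blocks
\[
\vartheta_0=\begin{pmatrix}\theta^h&\theta^e\\ z\theta^f&-\theta^h\end{pmatrix},\qquad
\vartheta_1=\begin{pmatrix}\theta^h&z\theta^e\\ \theta^f&-\theta^h\end{pmatrix}.
\]
Thus $\str\At^2=\tr(d\vartheta_0)^2-\tr(d\vartheta_1)^2=2\,dz\,d(\theta^e\theta^f)$. This
vanishes modulo $\cO^{>0}_M$, so $\kappa(M)=0$. As in Lemma \ref{lem:curve}, a primitive
$d\theta\,dz$ of $\str\At^2$ must satisfy $Q\theta=\pm2\theta^e\theta^f$. Since
$Q\theta^h=-z\theta^e\theta^f$, the only solution for $z\neq0$ is $\mp2\theta^h/z$. Hence
$\at(M)\neq0$, and there is no exact vertex algebroid near $z=0$.
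\end{example}

\section{Algebroids over the Chevalley--Eilenberg complex}

\subsection{The Killing class of a Lie algebroid}
Let $M=A[1]$ for a Lie algebroid $A$, so that $\cO_M=\wedge^\bullet A^\vee$. Then $\bbL$ has
two terms and
\[
\cH^2(\wedge^2\bbL)=S^2\coker\rho^\vee.
\]
This is the sheaf of fibrewise quadratic functions on the possibly non-reduced subspace
$\ker\rho\subset A$.

Take a frame $e_k$ with $\rho(e_k)=\rho^i_k\partial_i$ and $[e_k,e_l]=c^m_{kl}e_m$, and the
coordinate connection. The block $\partial(Q\theta)/\partial x$ of the Jacobian matrix is
quadratic in $\theta$, so its differential vanishes in $\bbL$. Modulo $\cO_M^{>0}$ the
matrix $\At$ is therefore block triangular, with even block $\pm\partial_j\rho^i_k\,d\theta^k$
and odd block $\pm c^m_{kl}\,d\theta^k$. Hence
\begin{equation}\label{kappa}
\kappa=\bigl(\partial_j\rho^i_k\,\partial_i\rho^j_l-c^m_{kn}c^n_{lm}\bigr)\,d\theta^kd\theta^l
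\quad\text{modulo the ideal generated by the }\rho^i_k\,d\theta^k.
\end{equation}

Let $v\in\g_x=\ker\rho_x$, and extend it to a section with constant coefficients. Then
$[v,\ \cdot\ ]$ and $[\rho(v),\ \cdot\ ]$ induce endomorphisms of $A_x$ and of the tangent
space at $x$, and $\rho_x$ intertwines them. On $N_x$ one obtains the normal representation
of $\g_x$. So the value of $\kappa$ on $v$ is
\begin{equation}\label{point}
\kappa_x(v)=\tr_{N_x}(v^2)-\tr_{\g_x}(\ad_v^2).
\end{equation}

\begin{corollary}\label{cor:Lie}
Let $A$ be a holomorphic Lie algebroid on a connected manifold. Then $\EVA_{A[1]}$ is final
if and only if \textup{(a)} holds, the anchor is generically injective or generically
surjective, and $\kappa=0$.
\end{corollary}
\begin{proof}
The conditions imply (b$_0$), so they are sufficient by Theorem \ref{thm:Killing}.
Conversely, if the stack is final, then Theorem \ref{thm:final} gives (a), (b) and
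$\kappa=0$. Suppose that $\rho$ is not generically surjective. Then it is nowhere
surjective, so there is a point $x$ at which $\dim N_x=1$ and $\g_x$ is perfect. A perfect
Lie algebra acts trivially on a line. By \eqref{point}, the Killing form of $\g_x$ is
therefore zero, so $\g_x$ is solvable by Cartan's criterion. Being also perfect, it is zero.
Thus $\rho$ is injective at $x$, and hence generically injective.
\end{proof}

\subsection{Examples}

\begin{example}
Let $A$ be transitive, in any of the three settings. Then $\coker\rho^\vee$ is a vector
bundle, and $\kappa$ is minus the Killing form of $\ker\rho$. By Theorem \ref{thm:Killing},
$A[1]$ carries an exact vertex algebroid if and only if this form vanishes, and the
algebroid is then unique up to a unique isomorphism. This applies to the Atiyah algebroid
of every principal bundle with nilpotent structure group, whatever its characteristic
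classes. For the trivial group it is \cite[5.2.3]{B1}.
\end{example}

\begin{example}
Let $A$ be a foliation by curves with isolated singularities on a complex surface, locally
generated by a vector field $v$ with Jacobian matrix $J$. An exact vertex algebroid on $A[1]$
exists if and only if $\tr J^2$ lies in the ideal $(v^1,v^2)$ at each singular point, and it
is then unique. At a non-degenerate singular point with eigenvalues $\lambda_1,\lambda_2$ the
condition is $\lambda_1^2+\lambda_2^2=0$. For $v=z_2\partial_1+z_1^2\partial_2$ we get
$\tr J^2=4z_1\notin(z_2,z_1^2)$. Here the pointwise form \eqref{point} vanishes everywhere,
yet there is no exact vertex algebroid.
\end{example}

\begin{example}
Let $A$ be the Lie algebroid on a disc freely generated by $z^k\partial_z$, $k\geq1$. Then
$\kappa$ is $k^2z^{2k-2}$ modulo $z^k$. So $\EVA_{A[1]}$ is final for $k\geq2$, whereas the
logarithmic de Rham complex ($k=1$) carries no exact vertex algebroid.
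\end{example}

\end{document}
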